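\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{comments}{Comment}
\numberwithin{equation}{section}
\newcommand{\mme}{\mathbb{E}}
\newcommand{\mmv}{\mathbb{V}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{\textbf{Sharp Design-based Variance Bounds for Difference-In-Differences with Staggered Adoption}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the variance of the Difference-In-Differences estimator when adoption dates are randomly assigned. The variance estimator of Athey and Imbens overstates it by a term that measures the heterogeneity of the treatment effect. We determine how much of this term can be removed. Under no anticipation, a scalar backward recursion gives the sharp bounds based on covariances. A second recursion uses the full outcome distributions, and is sharp up to an error that vanishes with the shares of the adopting cohorts. We then construct a variance estimator that is conservative in every finite population and attains the exact sharp bound in large ones, and we show how the number of cohorts limits what can be attained. With $K$ cohorts, the existing bounds can exceed the sharp one by a factor of $K$.
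\end{abstract}

\section{Introduction}

This paper is about standard errors for panels in which units take up a policy at randomly assigned dates and keep it from then on. The analysis is design-based: potential outcomes are fixed and only the dates are random. Athey and Imbens (2018) show that the Difference-In-Differences (DID) estimator is then unbiased for a weighted average of causal effects. Their Theorems 2 and 3 give its exact variance, an upper bound, and a conservative variance estimator. They ask whether that estimator can be improved, and suggest from the two-period case that the scope is limited. We find that with more periods the scope can be large, and we determine the best possible improvement.

The reason is that, without anticipation, the cohorts share information. A cohort that adopts at date $a$ reveals its outcomes jointly with the untreated history up to $a-1$, and these histories are nested. We use the nesting to obtain four results. Theorem \ref{t1} gives in closed form the exact range of the variance given each cohort's covariance matrix. Theorem \ref{t2} gives a recursion for the bounds based on full distributions. Theorem \ref{t3} gives an estimator that is conservative in finite samples and asymptotically attains the smallest value available to any conservative estimator. It needs only second moments, and holds with or without the exclusion restrictions of Athey and Imbens. Theorem \ref{t4} lets the number of cohorts grow, and shows that for uniform consistency the cohort sizes must grow too, however slowly.

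The closest earlier work is of two kinds. For staggered designs, Roth and Sant'Anna (2023), following Ding, Feller and Miratrix (2019), remove the heterogeneity that is explained linearly by outcomes before the \emph{first} adoption date. This is the term $m_0^2$ in Theorem \ref{t1}. For cross-sectional experiments, sharp bounds are given by Aronow, Green and Lee (2014) for two arms, by Wang, Wang, Miao and Zhou (2020) for two arms with covariates, and by Gao, Ge and Qian (2024) for several arms, through multi-marginal optimal transport. None of these bounds uses the histories that only the later cohorts share, and the sharp bound derived here is never larger than any of them. Harshaw, Middleton and S\"avje (2021) and Klosin and Roth (2026) study quadratic bounds for general designs. The sharp bound is not quadratic. Our estimator adapts the cross-fitted dual bounds of Ji, Lei and Spector (2023) to the randomization distribution.

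\section{Set Up}

There are $N$ units and $T$ periods. The potential outcome of unit $i$ in period $t$ under adoption date $a\in\{1,\ldots,T,\infty\}$ is $Y_{it}(a)$. The dates in use are $a_1<\cdots<a_K$, with $K\ge2$. Cohort $k$ consists of the $N_k$ units given date $a_k$, and $\pi_k=N_k/N$. For a unit in cohort $k$ we observe the vector $Y_i^k=(Y_{i1}(a_k),\ldots,Y_{iT}(a_k))^\top$.

Let $g_{tk}$ be the indicator $\mathbf 1_{a_k\le t}$ after unit and period averages have been removed. The DID estimator, the treatment coefficient in the two-way fixed effects regression, is
\[
\hat\tau=\sum_{k=1}^K\gamma_k^\top\overline Y^k,\qquad
\gamma_{tk}=\frac{\pi_kg_{tk}}{\sum_{t',k'}\pi_{k'}g_{t'k'}^2},
\]
where $\overline Y^k$ is the average observed vector in cohort $k$. Our bounds and estimators use only that the weights $\gamma_k$ are non-random. They therefore apply to any fixed linear combination of cohort-by-period averages.

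We drop the index $i$ to refer to a unit drawn at random from the population, and write $\E$ and $\Var$ for moments across units (with divisor $N$). The symbols $\mme$ and $\mmv$ refer to the randomization. Define the \emph{scores} and their partial sums,
\[
X_k=\gamma_k^\top Y^k,\qquad \theta_k=\sum_{j\ge k}X_j,\qquad \theta=\theta_1,\qquad \tau=\E\theta .
\]
Here $\theta$ is the unit-level version of the estimand $\tau$. Let $F_k$ be the distribution of $Y^k$ across units, and $F=(F_1,\ldots,F_K)$.

\section{Assumptions}

We use one assumption on the design, two optional restrictions on the potential outcomes, and one auxiliary condition for limits. The first three are those of Athey and Imbens (2018).

\subsection{The Design Assumption}

\begin{assumption}\label{a1}{\sc (Random Adoption Date)}
All assignments with cohort sizes $N_1,\ldots,N_K$ are equally likely, and every $N_k\ge2$.
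\end{assumption}

\subsection{Exclusion Restrictions}

\begin{assumption}\label{a2}{\sc (No Anticipation)}
$Y_{it}(a)=Y_{it}(\infty)$ whenever $a>t$.
\end{assumption}

\begin{assumption}\label{a3}{\sc (Invariance to History)}
$Y_{it}(a)=Y_{it}(1)$ whenever $a\le t$.
\end{assumption}

We consider three models: no exclusion restriction, Assumption \ref{a2} alone, and Assumptions \ref{a2} and \ref{a3} together. Each confines $(Y^1,\ldots,Y^K)$ to a linear subspace $\cY$ of $\mathbb R^{TK}$. Let $\cQ(F)$ be the set of distributions on $\cY$ with marginals $F_1,\ldots,F_K$. We call $F$ \emph{compatible} if it has finite second moments and $\cQ(F)$ is not empty. This allows $F$ that do not come from a finite population.

We call the first two models \emph{nested}. Under Assumption \ref{a2}, the \emph{history} $H_k$ of cohort $k<K$ is the vector of the first $a_k-1$ coordinates of $Y^k$. For the last cohort, $H_K$ is the vector of the first $a_{K-1}-1$ coordinates of $Y^K$. Without exclusion restrictions all histories are empty. In both cases $H_k$ is an initial segment of $H_{k+1}$, and cohort $k$ reveals the pair $(H_k,X_k)$.

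\subsection{An Auxiliary Assumption}

\begin{assumption}\label{a4}{\sc (Large Population)}
As $N\to\infty$, the dates and $T$ are fixed, the shares $\pi_k$ have positive limits, and the weights converge. The marginals $F^N$ of the $N$th population converge weakly to some $F$, and their second moments converge to those of $F$, which are finite.
\end{assumption}

This is used only in Theorem \ref{t3}. Functionals of the limit $F$ are evaluated at the limiting shares and weights.

\section{Difference-In-Differences Estimators: Sharp Bounds and Inference}

\subsection{The Randomization Variance}

Under Assumption \ref{a1}, $\mme[\hat\tau]=\tau$. The exact variance (Athey and Imbens, 2018, Theorem 2; Li and Ding, 2017, Theorem 3) can be written as
\begin{equation}\label{var}
(N-1)\,\mmv(\hat\tau)=S(F)-\Var(\theta),\qquad S(F)=\sum_{k=1}^K\frac{\Var(X_k)}{\pi_k}.
\end{equation}
The Athey--Imbens estimator is $\hat{\mmv}_0=\sum_ks_k^2/N_k$, where $s_k^2$ is the sample variance of the scores in cohort $k$. Its mean is $S(F)/(N-1)$, so it replaces $\Var(\theta)$ by zero. The best replacement, and the resulting \emph{sharp bound}, are
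\[
B(F)=\min_{Q\in\cQ(F)}\Var_Q(\theta),\qquad v(F)=S(F)-B(F).
\]
The minimum exists because $\cQ(F)$ is weakly compact and $\E_Q\theta^2$ is lower semicontinuous.

\begin{lemma}\label{l1}{\sc (Reduction to Scores and Histories)}
In a nested model, let $F$ be compatible. A distribution of $(H_K,X_1,\ldots,X_K)$ arises from some $Q\in\cQ(F)$ if and only if each pair $(H_k,X_k)$ has the distribution implied by $F_k$.
\end{lemma}
\noindent The Appendix contains the proofs.

\medskip\noindent{\sc Example:} Let $K=T\ge3$, with equal cohorts at dates $2,\ldots,T,\infty$, and impose Assumption \ref{a2}. Let $\xi,\varepsilon_1,\ldots,\varepsilon_K$ be independent standard normal across units. The untreated outcome is $\xi$ in period 2 and zero in all other periods before $T$. Choose each cohort's outcome at adoption (in period $T$ for the never treated) so that
\[
X_1=\sigma\varepsilon_1,\qquad X_k=\xi+\sigma\varepsilon_k\quad(k\ge2),
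\]
and set the remaining outcomes to zero. This is possible because $g_{tk}=\pm(T-1)/(2T)$ in those periods. Then $S(F)=K(K-1)+K^2\sigma^2$. $\square$

\subsection{The Sharp Bound Based on Covariances}

Consider a nested model. Center all variables and let $\|\cdot\|$ denote the standard deviation. Let $P_k$ be the linear projection on $H_k$, with $P_0=0$. Define
\[
\sigma_k=\|X_k-P_kX_k\|,\qquad
m_k=\Bigl\|(P_{k+1}-P_k)\sum_{j>k}P_jX_j\Bigr\| .
\]
The fitted value $P_jX_j$ comes from a regression within cohort $j$, and is a linear function of $H_K$. So these numbers depend only on the covariance matrices of $F_1,\ldots,F_K$. Start from $\ell_K=u_K=\sigma_K$, and for $k=K-1,\ldots,1$ set
\begin{equation}\label{rec}
\begin{aligned}
\ell_k&=\max\Bigl\{0,\ \sqrt{\ell_{k+1}^2+m_k^2}-\sigma_k,\ \sigma_k-\sqrt{u_{k+1}^2+m_k^2}\Bigr\},\\
u_k&=\sqrt{u_{k+1}^2+m_k^2}+\sigma_k .
\end{aligned}
\end{equation}

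\begin{theorem}\label{t1}
Suppose Assumption \ref{a1} holds in a nested model. Then $(i)$
\[
S(F)-m_0^2-u_1^2\ \le\ (N-1)\,\mmv(\hat\tau)\ \le\ S(F)-m_0^2-\ell_1^2 .
\]
$(ii)$ If $N\ge T+2$, every value in this interval is attained by a population of $N$ units in the same model, in which each $Y^k$ has the same mean and covariance matrix as in the given population.
$(iii)$ If $F$ is compatible and each $F_k$ is Gaussian, then $B(F)=m_0^2+\ell_1^2$.
\end{theorem}

\begin{comments}
Going back one cohort has two effects. Heterogeneity of size $m_k$ is added, because it is explained by outcomes that cohort $k$ does not share. Then the residual of cohort $k$ can cancel an amount of at most $\sigma_k$ from what has accumulated. The middle term in (\ref{rec}) is the nested soft-thresholding of Jenatton, Mairal, Obozinski and Bach (2011), which arises there in sparse coding. Under Assumption \ref{a4}, with a nonsingular limiting covariance matrix for $H_K$, the bounds are continuous in the covariances and can be estimated consistently from $K$ regressions. $\square$
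\end{comments}

\noindent{\sc Example (ctd):} Here every $\sigma_k=\sigma$, $m_1=K-1$, and all other $m_k$ are zero. Hence $\ell_2=0$ and $B(F)=(K-1-\sigma)_+^2$. $\square$

\subsection{The Bound Based on Distributions}

Outside the Gaussian case the shapes of the distributions carry more information. Write $Z\cx Z'$ if $\E\psi(Z)\le\E\psi(Z')$ for all convex $\psi$. For a function $f$ on $(0,1)$, let $\bar f$ be its isotonic regression, the $L^2$ projection of $f$ on the nondecreasing functions.

We define distributions for pairs $(H_k,Z_k^-)$ and $(H_k,Z_k^+)$ backwards, starting from $Z_K^\pm=X_K$. Given $H_k=h$, let $q_k^\pm(\cdot|h)$ be the quantile function of $Z_{k+1}^\pm$ and let $x_k(\cdot|h)$ be that of $X_k$. Put
\[
f_k(u|h)=q_k^-(u|h)+x_k(1-u|h).
\]
Then, given $H_k=h$,
\begin{equation}\label{iso}
Z_k^-\text{ has quantile function }\bar f_k(\cdot|h),\qquad
Z_k^+\text{ has quantile function }q_k^+(\cdot|h)+x_k(\cdot|h).
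\end{equation}
Each step needs only mixing over histories, sorting, and pooling of adjacent violators. Let
\[
\Delta=\sum_{k<K}\E\int_0^1\bigl\{f_k(u|H_k)-\bar f_k(u|H_k)\bigr\}^2du,
\]
and let $R\le\infty$ be such that each of $X_1,\ldots,X_{K-1}$ takes values in an interval of length $R$.

\begin{theorem}\label{t2}
In a nested model, let $F$ be compatible. Then $(i)$ $Z_1^-\cx\theta\cx Z_1^+$ under every $Q\in\cQ(F)$, and under some such $Q$ the distribution of $\theta$ is that of $Z_1^+$.
$(ii)$
\[
\Var(Z_1^-)\ \le\ B(F)\ \le\ \Var(Z_1^-)+\min\{\Delta,R^2/4\},\qquad
\Delta\le S(F)\max_{k<K}\pi_k .
\]
\end{theorem}

\begin{comments}
By (\ref{var}), the recursion gives the exact lower bound $S(F)-\Var(Z_1^+)$ for $(N-1)\mmv(\hat\tau)$. It gives the exact upper bound whenever no pooling occurs. Otherwise the error, relative to the Athey--Imbens bound, is at most the largest share among the first $K-1$ cohorts. The last cohort, typically the never treated, may be large. If $|X_k|\le M\pi_k$, the error is at most $M^2\max_{k<K}\pi_k^2$. $\square$
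\end{comments}

\begin{comments}
Some error term is to be expected. Let the histories be empty, $X_K=0$, and $X_k=\pm w_k$ with equal probabilities for $k<K$. For $K=2$ the upper bound on $B(F)$ holds with equality. For general $K$, $B(F)=0$ exactly when the $w_k$ can be divided into two groups with equal sums, which is the NP-complete partition problem. Convex order bounds for sums with given marginals are studied in risk aggregation (Bernard, Jiang and Wang, 2014). The idea that a relaxed problem has a least element in this order is related to the lexicographically optimal base of Fujishige (1980). $\square$
\end{comments}

\subsection{Estimating the Sharp Bound}

We now target $v(F)$ itself, in any of the three models. Call a variance estimator \emph{conservative} if it is nonnegative and its mean is at least $\mmv(\hat\tau)$ in every population in the model.

A \emph{certificate} is a list $\phi=(\phi_1,\ldots,\phi_K)$ of real functions on $\mathbb R^T$ such that
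\[
\sum_k\phi_k(y^k)\le\Bigl(\sum_k\gamma_k^\top y^k\Bigr)^2\qquad\text{for all }y\in\cY .
\]
Write $F\phi=\sum_k\int\phi_k\,dF_k$. Every certificate gives a lower bound $F\phi-\tau^2$ on $B(F)$.

Fix a class $\Phi$ of certificates that is compact under pointwise convergence. Split each cohort at random into two parts of sizes $\lfloor N_k/2\rfloor$ and $\lceil N_k/2\rceil$. For $s=1,2$, let $\hat F^s$ be the empirical marginals in the $s$th parts, and let $\hat\tau^s$ be the sum of their average scores. Let $\hat\phi^s$ maximize $\hat F^s\phi$ over $\Phi$, with a fixed rule for ties. Define
\[
\hat B=\frac12\sum_{s=1}^2\Bigl\{\hat F^s\hat\phi^{3-s}-(\hat\tau^s)^2\Bigr\},\qquad
\hat{\mmv}_\Phi=\max\Bigl\{0,\ \hat{\mmv}_0-\frac{\hat B}{N-1}\Bigr\}.
\]
For an integer $r$, divide $\mathbb R$ into two tails and $2r^2$ intervals of length $1/r$ covering $[-r,r)$. The products of these sets divide $\mathbb R^T$ into cells. Let $\Phi_r$ be the class of certificates that are constant on cells and bounded by $r$ in absolute value. Maximizing over $\Phi_r$ is a finite linear program.

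\begin{theorem}\label{t3}
Suppose Assumption \ref{a1} holds, in any of the three models. Then $(i)$ $\hat{\mmv}_\Phi$ is conservative for every $\Phi$ and $N$.

$(ii)$ Suppose also that Assumption \ref{a4} holds, and take $\Phi=\Phi_r$ with $r=\lceil\log N\rceil$. There are non-random $v_N$ with
\[
\mme\bigl|N\hat{\mmv}_\Phi-v_N\bigr|\to0,\qquad (N-1)\mmv(\hat\tau)\le v_N,\qquad \limsup v_N\le v(F).
\]
If $\liminf N\mmv(\hat\tau)>0$, the normal interval based on $\hat{\mmv}_\Phi$ has at least nominal coverage in the limit.

$(iii)$ Let $F$ be compatible, and let the units be drawn independently from any $Q\in\cQ(F)$. Averaged over populations and assignments, every conservative estimator has mean at least $v(F)/N$, for every $N$. If the shares and weights converge as in Assumption \ref{a4}, the same average of $N\hat{\mmv}_\Phi$ in $(ii)$ tends to $v(F)$.
\end{theorem}

\begin{comments}
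Parts $(ii)$ and $(iii)$ identify $v(F)$ as the smallest limit available to a conservative estimator. Nothing is assumed about how outcomes depend on histories, and the outcomes may be discrete or unbounded. The improvement is asymptotic: in a small sample $\hat B$ can be negative. Also, the program for $\Phi_r$ grows exponentially with $T$. For long panels we turn to a smaller class. $\square$
\end{comments}

\subsection{Estimating the Sharp Bound with Many Cohorts}

Consider a nested model. We allow the histories to be replaced by summaries, provided that each $H_k$ remains a function of $H_{k+1}$. In that case $B(F)$ denotes the smallest variance of $\theta$ consistent with the distributions of the pairs $(H_k,X_k)$. Let $\Phi^M$ consist of all lists of functions $\phi_k(h_k,x_k)$ such that
\begin{itemize}
\item $\sum_k\phi_k(h_k,x_k)\le(\sum_kx_k)^2$ for all nested histories and all real $x_1,\ldots,x_K$;
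\item each $\phi_k$ is $2M$-Lipschitz in $x_k$;
\item $\phi_k(h,0)=0$ for $k<K$, and $-2M^2\le\phi_K(h,0)\le0$.
\end{itemize}
This is a compact class of certificates, so $\hat{\mmv}_{\Phi^M}$ is conservative for every choice of $M$.

\begin{theorem}\label{t4}
Suppose Assumption \ref{a1} holds in a nested model. There are absolute constants $C,c,T_0>0$ for which the following hold.

$(i)$ If $|X_k|\le M\pi_k$ for all $k$, and $H_K$ takes at most $J$ values in the population, then
\[
\mme\bigl|(N-1)\hat{\mmv}_{\Phi^M}-v(F)\bigr|\le CM^2\Biggl(\sqrt{\frac{JK}{N}}+\sqrt{\frac{J-1}{N_K}}\Biggr).
\]

$(ii)$ Let $T\ge T_0$. Suppose $n\ge2$ units adopt at each date $2,\ldots,T$, and $(T-1)n$ units never adopt. For every estimator $\tilde{\mmv}$ there is a population satisfying Assumption \ref{a2} and the conditions of $(i)$ with $M=J=1$, for which
\[
\mme\bigl|(N-1)\tilde{\mmv}-v(F)\bigr|\ge\frac{c}{\sqrt{n\min\{n,\log T\}}}.
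\]
\end{theorem}

\begin{comments}
For DID, $M$ can be taken independent of $T$ if the outcomes are bounded and $\sum_{t,k}\pi_kg_{tk}^2$ is of order $T$. In the design of part $(ii)$, $K/N$ is of order $1/n$. So the sharp bound can be estimated uniformly consistently if and only if $K=o(N)$, and the rate in $(i)$ is optimal up to a factor $\sqrt{\log T}$. This does not conflict with the root-$N$ rate that Gao, Ge and Qian (2024) obtain for equal arms without histories, where $B(F)$ is itself $O(K^{-2})$. $\square$
\end{comments}

\section{Some Calculations}

We compare the bounds in the Example. The first-period outcome is constant, so $m_0=0$ and the refinement of Roth and Sant'Anna gives no gain. The sharp bound based on the marginal distributions of the scores gives none either: with empty histories, (\ref{rec}) yields $\ell_1=0$, and Theorem \ref{t1}$(iii)$ applies. Both therefore equal the Athey--Imbens bound $S(F)$. The true normalized variance is $S(F)-(K-1)^2-K\sigma^2$. Table \ref{tab} evaluates these formulas.

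\begin{table}[ht]
\centering
\caption{\textsc{Limits of $N$ Times the Variance}}\label{tab}
\begin{tabular}{rrrrrc}
\hline
$K$&$\sigma$&Earlier bounds&Sharp bound&True variance&Ratio of standard errors\\
\hline
3&0&6.00&2.00&2.00&0.58\\
3&0.5&8.25&6.00&3.50&0.85\\
3&1&15.00&14.00&8.00&0.97\\
10&0&90.00&9.00&9.00&0.32\\
10&0.5&115.00&42.75&31.50&0.61\\
10&1&190.00&126.00&99.00&0.81\\
\hline
\end{tabular}
\end{table}

At $\sigma=0$ the earlier bounds are exactly $K$ times the sharp one. No larger factor is possible in a nested model with equal cohorts and constant $H_1$. Indeed, $X_1$ may then be made independent of the other scores, and the Cauchy--Schwarz inequality gives
\[
B(F)\le\Var(X_1)+(K-1)\sum_{k\ge2}\Var(X_k)\le(1-1/K)\,S(F).
\]

\section{Conclusion}

The nested histories in a staggered design restrict the heterogeneity of treatment effects, and hence the randomization variance of the DID estimator. We have described these restrictions by two backward recursions, and shown that the sharp bound can be reached in large populations without giving up conservativeness in finite ones. Two questions remain open. Under invariance to history we can estimate the sharp bound but have no recursion for it. With many cohorts, our upper and lower rates differ by a logarithmic factor.

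\newpage
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{lemma}{0}\renewcommand{\thelemma}{A.\arabic{lemma}}
\centerline{\sc Appendix}
\medskip

\noindent{\bf Proof of Lemma \ref{l1}:}
Necessity is clear. Conversely, given $(H_K,X_1,\ldots,X_K)$, draw each $Y^k$ from its conditional distribution under $F_k$ given $(H_k,X_k)$. Then $Y^k$ has distribution $F_k$, history $H_k$ and score $X_k$. For $j>k$, both $Y^j$ and $Y^k$ begin with $H_k$, which is all that the model requires. $\square$

\medskip\noindent{\bf Proof of Theorem \ref{t1}:}
Let $e_k=(I-P_k)X_k$ and $\rho_k=(I-P_k)\theta_k$. Then
\[
\rho_k=e_k+\rho_k',\qquad \rho_k'=\rho_{k+1}+(P_{k+1}-P_k)\theta_{k+1}.
\]
The two terms in $\rho_k'$ are orthogonal. The second has norm $m_k$, because $P_{k+1}P_j=P_{k+1}$ and $P_kP_j=P_k$ for $j>k$. Suppose $\|\rho_{k+1}\|\in[\ell_{k+1},u_{k+1}]$, as holds for $k+1=K$. Then $\|\rho_k'\|$ lies in
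\[
I_k=\Bigl[\sqrt{\ell_{k+1}^2+m_k^2},\ \sqrt{u_{k+1}^2+m_k^2}\Bigr],
\]
and by the triangle inequality $\|\rho_k\|$ lies in
\begin{equation}\label{union}
\bigcup_{z\in I_k}\bigl[\,|z-\sigma_k|,\ z+\sigma_k\bigr]=[\ell_k,u_k].
\end{equation}
Since $\Var(\theta)=m_0^2+\|\rho_1\|^2$, part $(i)$ follows from (\ref{var}). The argument applies to any $Q\in\cQ(F)$.

For $(ii)$, view each variable as a vector in $\mathbb R^N$. Let $E_k$ be the orthogonal complement of the constant vector and the coordinates of $H_k$. Its dimension is at least $N-T\ge2$, and it contains $e_k$ and $\rho_k'$. Apply to all coordinates of $Y^k$ an orthogonal map that is the identity on $E_k^\perp$. This preserves $H_k$ and the mean and covariance matrix of $Y^k$. It therefore preserves the model and all $\sigma_j$ and $m_j$, and it leaves $\rho_k'$ unchanged. It can move $e_k$ to any vector of norm $\sigma_k$ in $E_k$, so $\|\rho_k\|$ can be given any value between $|\|\rho_k'\|-\sigma_k|$ and $\|\rho_k'\|+\sigma_k$. Backward induction and (\ref{union}) prove the claim.

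For $(iii)$, take $Q\in\cQ(F)$ and a finite population in $\cY$, of size at least $T+2$, with the mean and covariance matrix of $Q$. Use $(ii)$ to reach $\Var(\theta)=m_0^2+\ell_1^2$. The Gaussian distribution with the moments of the resulting population belongs to $\cQ(F)$. $\square$

\medskip\noindent{\bf Proof of Theorem \ref{t2}:}
For a variable $Z$ with quantile function $q_Z$, let $L_Z(p)=\int_0^pq_Z$. This convex function is the minimum of $\E[Z\mathbf 1_A]$ over (randomized) events $A$ of probability $p$. Taking $A$ to be optimal for $Z+X$, and then for $Z$, gives
\begin{equation}\label{lor}
L_Z(p)+L_X(p)\le L_{Z+X}(p)\le L_Z(p)+\int_0^pq_X(1-u)\,du .
\end{equation}
We use two standard groups of facts. First, $Z\cx Z'$ if and only if $L_Z\ge L_{Z'}$ with equality at $p=1$, and the order is preserved by mixing (Shaked and Shanthikumar, 2007, Section 3.A). Second, $\int_0^p\bar f$ is the greatest convex minorant of $\int_0^pf$ (see Robertson, Wright and Dykstra, 1988). The set where the two integrals differ is a union of disjoint open intervals, which we call blocks. Outside the blocks $\bar f=f$ almost everywhere. On a block $(\alpha,\beta)$ the function $\bar f$ is constant, and
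\begin{equation}\label{block}
\int_\alpha^p(f-\bar f)\ge0\quad(\alpha\le p\le\beta),\qquad\text{with equality at }p=\beta .
\end{equation}

\emph{Part $(i)$.} Suppose $Z_{k+1}^-\cx\theta_{k+1}\cx Z_{k+1}^+$ given $H_{k+1}$, as holds for $k+1=K$. By mixing, the same holds given $H_k$. Conditionally on $H_k$, (\ref{lor}) then gives
\[
L_{Z_k^+}(p)\le L_{\theta_k}(p)\le\int_0^pf_k ,
\]
with equality at $p=1$. As $L_{\theta_k}$ is convex, it is at most $\int_0^p\bar f_k=L_{Z_k^-}(p)$. This completes the induction, and mixing over $H_1$ gives the ordering. The upper end is attained by making $X_k$ and $\theta_{k+1}$ comonotone given $H_k$, for $k=K-1,\ldots,1$, and applying Lemma \ref{l1}.

\emph{Part $(ii)$.} The lower bound follows from $(i)$. For the upper bounds, take $(H_K,X_K)$ and independent uniform variables $V_1,\ldots,V_{K-1}$, and put $Z_K=X_K$. Given $Z_{k+1}$, let $U_k$ be its conditional rank given $H_k$, with ties broken by $V_k$. Thus $U_k$ is uniform, independent of $H_k$, and $Z_{k+1}=q_k^-(U_k|H_k)$. Set
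\[
X_k=x_k(1-U_k|H_k),\qquad Z_k=\bar f_k(U_k|H_k),\qquad D_k=(f_k-\bar f_k)(U_k|H_k).
\]
The pairs $(H_k,X_k)$ have the required distributions, and $(H_k,Z_k)$ is distributed as $(H_k,Z_k^-)$. Since $X_k=Z_k-Z_{k+1}+D_k$, we have $\theta=Z_1+\sum_{k<K}D_k$.

By (\ref{block}), $D_k$ has mean zero given $(H_k,Z_k,V_1,\ldots,V_{k-1})$. These variables determine $Z_1,D_1,\ldots,D_{k-1}$. Hence $\Var(\theta)=\Var(Z_1^-)+\Delta$ for this coupling. Moreover, $q_k^-+\E[X_k|H_k]$ is nondecreasing, so the projection property of $\bar f_k$ gives $\E D_k^2\le\Var(X_k)$. Thus $\Delta\le S(F)\max_{k<K}\pi_k$.

For the bound $R^2/4$, keep the $Z_k$ and construct the scores differently. Let $X_k'=Z_k-Z_{k+1}$, and condition on $H_k$. Outside the blocks, $X_k'=X_k$. On a block, $X_k'$ and $X_k$ are both nonincreasing functions of $U_k$, with difference $X_k-X_k'=D_k$. By (\ref{block}), $X_k'\cx X_k$ on each block, and hence $X_k'\cx X_k$ given $H_k$.

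Two distributions in convex order admit a martingale coupling (Strassen, 1965), which can be chosen measurably in a parameter (Leskel\"a and Vihola, 2017). So there is a kernel $\lambda_k(\cdot|H_k,X_k')$ with mean $X_k'$ such that a draw from it, paired with $H_k$, is distributed as $(H_k,X_k)$. Almost surely it is supported on an interval of length $R$.

Conditionally on everything constructed so far, draw new scores $X_1,\ldots,X_{K-1}$ from these kernels, each countermonotone to the sum of the preceding ones. If a nondecreasing and a nonincreasing function each have oscillation at most $R$, so does their sum. The conditional variance of $\theta$ is therefore at most $R^2/4$. Its conditional mean is $X_K+\sum_{k<K}X_k'=Z_1$. Lemma \ref{l1} completes the proof. $\square$

\medskip
The remaining proofs use a preliminary result. Each part of a split cohort is a simple random sample of size at least $N_k/3$. For a simple random sample of size $n$ and $J$ disjoint events, the Cauchy--Schwarz inequality gives
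\begin{equation}\label{count}
\mme\sum_{j=1}^J|\hat p_j-p_j|\le\sum_{j=1}^J\sqrt{p_j(1-p_j)/n}\le\sqrt{J/n}.
\end{equation}
If the events are exhaustive, $J$ can be replaced by $J-1$ in the last expression.

\begin{lemma}\label{la}
Suppose Assumption \ref{a1} holds, and let $F$ be the population marginals. Put
\[
b=\sup_\Phi F\phi-\tau^2,\qquad d_s=\sup_\Phi|\hat F^s\phi-F\phi|,\qquad \omega=\sum_k\sqrt{3\Var(X_k)/N_k}.
\]
Then $b\le\Var(\theta)$, and $\mme|\hat B-b|\le\frac32\,\mme[d_1+d_2]+2|\tau|\omega+\omega^2$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{la}:}
The first claim is the certificate inequality averaged over units. By optimality, $F\hat\phi^{3-s}\ge\sup_\Phi F\phi-2d_{3-s}$, so $|\hat F^s\hat\phi^{3-s}-\sup_\Phi F\phi|\le d_s+2d_{3-s}$. Finally, $\hat\tau^s$ is unbiased for $\tau$ with standard deviation at most $\omega$, so $\mme|(\hat\tau^s)^2-\tau^2|\le2|\tau|\omega+\omega^2$. $\square$

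\medskip\noindent{\bf Proof of Theorem \ref{t3}:}
\emph{Part $(i)$.} The $2K$ parts form a uniformly random partition of the population with fixed sizes. Condition on the $K$ parts with label $3-s$. This fixes $\hat\phi^{3-s}$ and the set of remaining units, from which each part with label $s$ is a simple random sample. The conditional mean of $\hat F^s\hat\phi^{3-s}$ is thus the average of $\sum_k\hat\phi_k^{3-s}(Y_i^k)$ over the remaining units. This is at most their average of $\theta^2$. The remaining units are themselves a simple random sample, so $\mme[\hat F^s\hat\phi^{3-s}]\le\E\theta^2$. By Jensen's inequality, $\mme[(\hat\tau^s)^2]\ge\tau^2$. Hence $\mme[\hat B]\le\Var(\theta)$, and (\ref{var}) gives the claim.

\emph{Part $(ii)$.} Let $b_N$ be the quantity $b$ for the $N$th population, and put $v_N=S(F^N)-b_N$. By Lemma \ref{la}, $v_N\ge(N-1)\mmv(\hat\tau)\ge0$. By (\ref{count}),
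\[
\mme[d_s]\le r\sum_k\sqrt{3(2r^2+2)^T/N_k}\to0,
\]
so $\mme|\hat B-b_N|\to0$. Assumption \ref{a4} makes the squared scores uniformly integrable. Truncating them shows that $\mme|(N-1)\hat{\mmv}_0-S(F^N)|\to0$. Taking the positive part can only reduce the distance to $v_N$. The three displayed claims therefore follow once we show that $\liminf b_N\ge B(F)$.

For a $K$-tuple of cells, let $c_r$ be the smaller of $r$ and the infimum of $\theta(y)^2$ over the $y\in\cY$ with $y^k$ in the $k$th cell, where $\inf\emptyset=\infty$. Minimize the mean of $c_r$ over all couplings of the cell probabilities of $F^N$. By linear programming duality, the minimum equals $F^N\phi$ for some functions of the cells with $\sum_k\phi_k\le c_r$.

For $k=1,\ldots,K$ in turn, replace $\phi_k$ by the minimum of $c_r-\sum_{j\ne k}\phi_j$ over the other cells. This preserves feasibility and optimality, and leaves each $\phi_k$ with oscillation at most $r$. Move constants to $\phi_K$ so that $\max\phi_k=0$ for $k<K$. The formula for $\phi_K$ then gives $0\le\phi_K\le r$. Hence $\phi\in\Phi_r$.

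Extend the optimal coupling of cells to a distribution $Q_N$ on $\mathbb R^{TK}$ with marginals $F^N$, by drawing each $Y^k$ within its cell. We have shown that
\[
\E_{Q_N}c_r\le\sup_{\Phi_r}F^N\phi ,
\]
and the right side is at most the population mean of $\theta^2$, which is bounded. The $Q_N$ are tight, and any subsequential limit $Q$ has marginals $F$. If $y_N\to y$, the cells containing $y_N$ shrink to $y$. So $\liminf c_r(y_N)$ is at least $\theta(y)^2$ if $y\in\cY$, and is infinite otherwise. By Skorokhod's representation and Fatou's lemma, $Q$ is supported on $\cY$, and along the subsequence $\liminf\E_{Q_N}c_r\ge\E_Q\theta^2$. The means $\tau$ converge to $\E_Q\theta$. Thus $\liminf b_N\ge B(F)$.

For coverage we use Theorem 5 of Li and Ding (2017). It states that $\sqrt N(\hat\tau-\tau)$ is asymptotically normal, with variance $\lim N\mmv(\hat\tau)$, under three conditions: the shares have positive limits, the population covariances of the scores converge, and $\max_{i,k}(X_{ik}-\E X_k)^2/N\to0$. The last follows from uniform integrability, and the second holds along a subsequence of any subsequence. Since $N\hat{\mmv}_\Phi\ge N\mmv(\hat\tau)-o_p(1)$, the claim follows.

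\emph{Part $(iii)$.} Given the assignment, the observations are independent, with distribution $F_k$ in cohort $k$. So the overall mean of an estimator is the same for all $Q\in\cQ(F)$. Under the $Q$ that attains $B(F)$, (\ref{var}) shows that $\mmv(\hat\tau)$ has mean $v(F)/N$ across populations. This proves the lower bound.

By the strong law, Assumption \ref{a4} holds for almost every sequence of draws from this $Q$, and $N\mmv(\hat\tau)\to v(F)$. Part $(ii)$ then gives $N\mme[\hat{\mmv}_\Phi]\to v(F)$ almost surely. Since $0\in\Phi_r$, we have $-\tau^2\le b_N\le\E\theta^2$. By Lemma \ref{la}, $N\mme[\hat{\mmv}_\Phi]$ is at most a constant times one plus the population mean of $\sum_k|Y^k|^2$. These means are uniformly integrable, so the convergence also holds on average. $\square$

\medskip\noindent{\bf Proof of Theorem \ref{t4}:}
\emph{Part $(i)$.} We first show that $b=B(F)$ for the class $\Phi^M$. Clearly $b\le B(F)$. The problem defining $B(F)+\tau^2$ is a finite linear program over the histories and score values that occur in the population. Take an optimal dual solution $\phi$. For $k=1,\ldots,K$ in turn, replace $\phi_k$ by
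\[
\phi_k(h,x)=\inf\Bigl\{\Bigl(x+\sum_{j\ne k}x_j\Bigr)^2-\sum_{j\ne k}\phi_j(h_j,x_j)\Bigr\},\qquad |x|\le M\pi_k .
\]
The infimum is over the occurring $h_K$ consistent with $h$, and over $x_j$ in the current domain of $\phi_j$. Feasibility is preserved and the objective does not fall. The new functions are $2M$-Lipschitz, because the sums lie in $[-M,M]$. For $k<K$, subtract $\phi_k(h_k,0)$ from $\phi_k$ and add it to $\phi_K$. Now $|\phi_k|\le2M^2\pi_k$ for $k<K$, and the formula for $\phi_K$ gives $-2M^2\le\phi_K(h,0)\le0$.

Extend each $\phi_k$ to all real $x$ by $\phi_k(h,x)=\phi_k(h,x^c)-2M|x-x^c|$, where $x^c$ is $x$ truncated at $\pm M\pi_k$. This is feasible because $z^2\ge w^2-2M|z-w|$ whenever $|w|\le M$. At histories that do not occur, set $\phi_k=0$ for $k<K$ and $\phi_K=-2M^2$. The result belongs to $\Phi^M$, so $b=B(F)$.

Next we bound $d_s$. Write $\phi_k(h,x)-\phi_k(h,0)$ as the integral of its derivative in $x$. Its contribution to $d_s$ is at most
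\[
2M\int_0^{M\pi_k}\sum_h\Bigl\{\bigl|(\hat F_k^s-F_k)(H_k=h,X_k>z)\bigr|+\bigl|(\hat F_k^s-F_k)(H_k=h,X_k<-z)\bigr|\Bigr\}dz .
\]
By (\ref{count}) this has mean at most $2M^2\pi_k\sqrt{6J/N_k}$. The term $\phi_K(h,0)$ contributes at most $2M^2\sqrt{3(J-1)/N_K}$ in mean. Also $\sum_k\pi_k/\sqrt{N_k}\le\sqrt{K/N}$. The same inequality gives $\omega\le M\sqrt{3K/N}$, and $|\tau|\le M$.

Finally, bounding the errors in the first two sample moments gives $\mme|s_k^2-\mme s_k^2|\le C'M^2\pi_k^2/\sqrt{N_k}$ for an absolute $C'$. Hence $\mme|(N-1)\hat{\mmv}_0-S(F)|\le C'M^2\sqrt{K/N}$. Lemma \ref{la} and $v(F)\ge0$ complete the proof.

\emph{Part $(ii)$.} We match moments, as in Cai and Low (2011) and, for binomial mixtures, Tian, Kong and Valiant (2017). Here $K=T$. Let $\kappa=T-1$, so that $\pi_k=1/(2\kappa)$ for $k<K$. Direct calculation gives $g_{a_kk}\ge1/4$ for $k<K$ and $g_{TK}=-1/4$. Set all outcomes to zero except each cohort's outcome at adoption and the never-treated outcome in period $T$. Then Assumption \ref{a2} holds, all histories are zero, and the scores can be chosen freely. Take
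\[
X_k=\frac{\varepsilon_k}{4\kappa}\quad(k<K),\qquad X_K=\frac{\varepsilon_K}{2},
\]
where the $\varepsilon_k$ are signs with means $\mu_k\in[-\delta,\delta]$, and $\mu_K=0$. Call these marginals $F^\mu$, and let $\bar\mu_j=\kappa^{-1}\sum_{k<K}|\mu_k|^j$ for $j=1,2$. Then $S(F^\mu)=(5-\bar\mu_2)/8$.

Every coupling has $\E[\varepsilon_k\varepsilon_K]\ge|\mu_k|-1$, so the covariance of $\theta$ and $\varepsilon_K$ is at least $(1+\bar\mu_1)/4$. Equality can be attained for all $k$ at once, with the $\varepsilon_k$ independent given $\varepsilon_K$. In that case $\E\Var(\varepsilon_k|\varepsilon_K)=2|\mu_k|-2\mu_k^2\le2\delta$. Hence
\begin{equation}\label{bmu}
0\le B(F^\mu)-\frac{(1+\bar\mu_1)^2}{16}\le\frac{\delta}{8\kappa}.
\end{equation}

Let $L=\min\{n,\lceil2\log_2T\rceil\}\ge2$ and $\delta^2=L/(4en)$. Lemma 1 of Cai and Low (2011), with Bernstein's theorem on polynomial approximation of $|x|$, gives the following. There are distributions $\nu_0,\nu_1$ on $[-\delta,\delta]$ whose first $L$ moments agree and whose first absolute moments differ by at least $c_0\delta/L$, for an absolute $c_0>0$. Under prior $j\in\{0,1\}$, draw $\mu_1,\ldots,\mu_\kappa$ independently from $\nu_j$. Then draw all signs of all $N$ units independently. Put
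\[
v^{(j)}=\frac18\Bigl(5-\int\mu^2d\nu_j\Bigr)-\frac1{16}\Bigl(1+\int|\mu|\,d\nu_j\Bigr)^2 ,
\]
so that $|v^{(0)}-v^{(1)}|\ge c_0\delta/(8L)$.

By (\ref{bmu}), $v(F^\mu)$ is within $O(\delta/\sqrt\kappa)$ of $v^{(j)}$ in mean. The population average of $\varepsilon_k$ is within $N^{-1/2}$ of $\mu_k$ in mean. Changing the mean of $\varepsilon_k$ by $\eta$ changes $S$ by $O(\pi_k|\eta|)$. It changes $B$ by $O(\pi_k|\eta|)$ as well, as is seen by flipping $\varepsilon_k$ on an event of probability $|\eta|/2$. So the sharp bound $v(F)$ of the realized population satisfies
\begin{equation}\label{conc}
\text{mean of }|v(F)-v^{(j)}|=O\bigl(\delta/\sqrt\kappa+N^{-1/2}\bigr)=O\bigl(L/\sqrt\kappa\bigr)\,\delta/L .
\end{equation}
The factor $L/\sqrt\kappa$ tends to zero as $T\to\infty$, uniformly in $n$.

Under either prior the cohorts are independent given the assignment, and the last cohort has the same distribution. Given $\mu$, the $n$ signs of another cohort have density $\prod_i(1+\mu\varepsilon_i)$ relative to fair signs. Expand this product in the orthonormal monomials of the signs. The squared $L^2$ distance between the two mixtures is zero if $L=n$, and otherwise is at most
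\[
4\sum_{l>L}\binom nl\delta^{2l}\le4\sum_{l>L}\Bigl(\frac{en\delta^2}{l}\Bigr)^l\le\frac43\,4^{-L}.
\]
The total variation distance between the two distributions of the data is therefore at most $\kappa/T^2\le1/2$. For any estimator, the mean distance to $v^{(0)}$ under prior 0 and the mean distance to $v^{(1)}$ under prior 1 thus sum to at least $|v^{(0)}-v^{(1)}|/2$. By (\ref{conc}), for $T\ge T_0$ some population has risk at least a constant times $\delta/L=(4enL)^{-1/2}$. $\square$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aronow, P. M., D. P. Green and D. K. K. Lee (2014). Sharp bounds on the variance in randomized experiments. \emph{Annals of Statistics} 42, 850--871.

Athey, S. and G. W. Imbens (2018). Design-based analysis in difference-in-differences settings with staggered adoption. arXiv:1808.05293. Published in \emph{Journal of Econometrics} 226 (2022), 62--79.

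Bernard, C., X. Jiang and R. Wang (2014). Risk aggregation with dependence uncertainty. \emph{Insurance: Mathematics and Economics} 54, 93--108.

Cai, T. T. and M. G. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Annals of Statistics} 39, 1012--1041.

Ding, P., A. Feller and L. Miratrix (2019). Decomposing treatment effect variation. \emph{Journal of the American Statistical Association} 114, 304--317.

Fujishige, S. (1980). Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research} 5, 186--196.

Gao, Z., S. Ge and J. Qian (2024). Bridging multiple worlds: multi-marginal optimal transport for causal partial-identification problem. arXiv:2406.07868.

Harshaw, C., J. A. Middleton and F. S\"avje (2021). Optimized variance estimation under interference and complex experimental designs. arXiv:2112.01709.

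Jenatton, R., J. Mairal, G. Obozinski and F. Bach (2011). Proximal methods for hierarchical sparse coding. \emph{Journal of Machine Learning Research} 12, 2297--2334.

Ji, W., L. Lei and A. Spector (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.

Klosin, S. and J. Roth (2026). Simple standard errors for complicated (quasi-)experimental designs. arXiv:2610.12674.

Leskel\"a, L. and M. Vihola (2017). Conditional convex orders and measurable martingale couplings. \emph{Bernoulli} 23, 2784--2807.

Li, X. and P. Ding (2017). General forms of finite population central limit theorems with applications to causal inference. \emph{Journal of the American Statistical Association} 112, 1759--1769.

Robertson, T., F. T. Wright and R. L. Dykstra (1988). \emph{Order Restricted Statistical Inference}. Wiley.

Roth, J. and P. H. C. Sant'Anna (2023). Efficient estimation for staggered rollout designs. \emph{Journal of Political Economy Microeconomics} 1, 669--709.

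Shaked, M. and J. G. Shanthikumar (2007). \emph{Stochastic Orders}. Springer.

Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36, 423--439.

Tian, K., W. Kong and G. Valiant (2017). Learning populations of parameters. \emph{Advances in Neural Information Processing Systems} 30.

Wang, R., Q. Wang, W. Miao and X. Zhou (2020). Sharp bounds for variance of treatment effect estimators in the finite population in the presence of covariates. arXiv:2011.09829.

\endgroup
\end{document}
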